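# Noiseless Sparse Phase Retrieval Is at Least as Hard as Finding a Planted Sparse Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** About $k\log n$ phaseless Gaussian samples determine a $k$-sparse signal in $\mathbb C^n$, but known efficient algorithms need about $\min\{n,k^2\}$ samples when the signal is flat. Earlier reductions supporting this gap require noise, and the usual low-degree evidence is unreliable without noise. We give a polynomial-time reduction to the exactly noiseless problem. It starts from the problem of finding a sparse vector planted in a random complex subspace, where the vector has one nonzero entry of random phase in each of several equal blocks. If that problem is hard beyond its low-degree threshold, then no efficient algorithm recovers flat $k$-sparse signals from $\min\{n,k^2\}^{1-\epsilon}$ noiseless samples. The reduction loses only logarithmic factors. We also explain why a continuous starting problem is used: a piecewise analytic reduction from a discrete problem, such as planted clique, can solve the noiseless instances it produces.

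**Index Terms:** Phase retrieval, sparsity, computational-to-statistical gap, average-case reduction, planted sparse vector.

## I. Introduction

Detectors in crystallography and diffraction imaging record intensities and lose phases. A standard model asks for a signal $x\in\mathbb C^n$, up to a global phase, given

$$y=|Ax|,\qquad A\in\mathbb C^{m\times n},\tag{1}$$

where $A$ has independent standard complex Gaussian entries. For general signals, $m=O(n)$ samples suffice in polynomial time [2]. For $k$-sparse signals, $4k-2$ samples give uniqueness [3], and in the real case $O(k\log n)$ samples give stability [4].

Efficient algorithms have not reached these bounds. Convex and nonconvex methods alike use $O(k^2\log n)$ samples [5]–[7]. Xu, Dong and Wang [1] showed that their Subspace Phase Retrieval algorithm needs only about $k\log n$ samples when roughly $\sqrt k$ entries carry the energy of $x$. Later work enlarged this class of signals and refined the initialization [8], [9]. For *flat* signals, whose nonzero entries have equal modulus, the bound remains quadratic. Whether an efficient algorithm can attain the information-theoretic bound for exact recovery is left open in [1].

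Two kinds of evidence suggest that it cannot. Brennan and Bresler [10] reduced a partite variant of planted clique to sparse phase retrieval at low signal-to-noise ratio. Such a reduction says nothing about an algorithm that exploits the exactness of (1). There are also lower bounds against low-degree polynomials [11] and statistical queries [12], but without noise these can give the wrong prediction. For example, the bound of [11] applies to signals with entries in $\{0,\pm1\}$, which lattice reduction recovers from a single exact sample [13]. Similar phenomena appear in [14]–[16].

In this paper, we relate the exact model (1) to the *planted sparse vector* problem [17]–[22], which asks for a sparse vector hidden in a random subspace. That problem is also noiseless, and no algebraic shortcut is known when the nonzero entries are continuously distributed. Our contributions are as follows.

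- We give a polynomial-time map from the partite complex planted sparse vector problem to (1). Its output is close in total variation to a Gaussian matrix together with its exact phaseless samples (**Theorem 1**). This statement is unconditional. To our knowledge, it is the first average-case reduction to the noiseless Gaussian model.

- If the planted problem is hard beyond its low-degree threshold, then the polynomial-time sampling complexity of flat signals is $\min\{n,k^2\}^{1-o(1)}$ (**Theorem 2**). Under this hypothesis, the question in [1] has a negative answer for all algorithms, including algebraic and lattice-based ones.

- A piecewise analytic reduction from a discrete problem can solve its own noiseless output by differentiating with respect to its random seed (**Theorem 3**). Reductions from planted clique of the usual kind therefore cannot reach zero noise unless planted clique is easy.

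- We prove a low-degree lower bound for the planted problem throughout the range that we assume to be hard (**Theorem 4**).

Section II describes the planted problem, the reduction and the main results. Section III gives the analysis, Section IV discusses the hypothesis and the scope of the results, and Section V concludes. Table I lists our notation. The letters $c$ and $C$ denote positive absolute constants, and logarithms are natural.

**Table I. Notation**

| Notation | Meaning |
|---|---|
| Gaussian matrix | independent $\mathcal{CN}(0,1)$ entries |
| $\mathcal W(a,b)$ | law of $YY^*$ for an $a\times b$ Gaussian matrix $Y$ |
| $\mathrm{col}(W)$ | column space of $W$ |
| $\mathbb S(U)$ | unit sphere of a subspace $U$ |
| $u\circ z$ | entrywise product |
| $d_{\rm TV}$ | total variation distance between laws |

## II. From Planted Sparse Vectors to Phase Retrieval

### A. Preliminaries

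Since the data are exact, algorithms operate on real numbers at unit cost. They may use arithmetic, comparisons, square roots, elementary functions and independent Gaussian samples.

**The problem $\mathrm{PSV}(K,N,d)$.** Split $p=KN$ coordinates into $K$ blocks of length $N$. In each block, independently, choose a uniformly random position and give it the value $\sqrt N e^{\mathsf j\theta}$ with $\theta$ uniform. Set all other entries to zero and call the result $v$, so that $\|v\|^2=p$. The input is

$$W=[\,v,\ G\,]\,O\in\mathbb C^{p\times d},\tag{2}$$

where $G$ is a $p\times(d-1)$ Gaussian matrix and $O$ is an independent Haar unitary matrix. The task is to output a nonzero multiple of $v$.

This is the Gaussian-basis model of Mao and Wein [21], with complex entries and with a partite support in the sense of [10]. In the real model, the threshold for spectral and low-degree methods is governed by

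$$\gamma=\frac{Kd}{p^{3/2}}.\tag{3}$$

Up to logarithmic factors, they succeed when $\gamma\ll1$ and fail when $\gamma\gg1$ [21]. We use the corresponding hypothesis for (2).

**Conjecture 1.** *Fix $\epsilon>0$. Along any sequence of parameters with $p\to\infty$, $N\ge2$, $d\le p/4$ and $\gamma\ge p^{\epsilon}$, no polynomial-time algorithm solves $\mathrm{PSV}(K,N,d)$ with probability at least $1/3$.*

### B. The Reduction

Let $N$ divide $m$, and let $p=n+m$. The first $n$ entries of $v$ will become the signal. The last $m$ entries will supply phases that the reduction itself does not know. Set

$$d=\lfloor m/2\rfloor,\quad L=32\log m,\quad D=\lfloor n/2\rfloor,\quad M=n+m-D-1.\tag{4}$$

The reduction has three main operations.

1. *Flattening.* The discrete Fourier transform of a block with one nonzero entry has constant modulus. Transforming the last $m/N$ blocks turns $v$ into $(\xi,z)$ with $|z_i|=1$ for every $i$. Partite supports were combined with flat orthogonal transforms in [10] as well.

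2. *Amplification.* The largest of $m$ Gaussian samples has size about $\sqrt{\log m}$, so $z$ is too weak to produce them. We construct a larger, nearly uniform random subspace containing $(\xi,\sqrt L z)$. Rescaling rows would distort the Gaussian part of $W$. We repair the distortion using a Gram matrix produced by Algorithm 1.

3. *Programming.* The orthogonal complement of the new subspace gives exact linear relations between $\xi$ and $z$. We combine these relations so that the $i$th one involves a single entry $z_i$, with a coefficient that we choose. Its modulus is then known exactly.

**Algorithm 1 (Gram sampler).** *Input:* a $d$-dimensional subspace $U\subset\mathbb C^m$.

1. Draw a uniform unit vector $e\in\mathbb C^m$ and an independent $S_0\sim\mathcal W(m,D)$. Set $\Sigma_0=S_0+Lm\,ee^*$.
2. Set
$$\tau=D-m+Lm,\quad \beta=\frac{Lm}{m-d},\quad \Theta=\tau\Sigma_0^{-1},\quad \Phi=I+\beta(\Theta-I).$$
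If $\Phi$ is not positive definite, replace it by $I$.
3. Draw independent $g_1,\dots,g_{d-1}\sim\mathcal{CN}(0,\Phi^{-1})$. Set $U_0=\mathrm{span}(e,g_1,\dots,g_{d-1})$.
4. Draw $P$ uniformly among the unitary matrices with $PU_0=U$. Output $\Sigma=P\Sigma_0P^*$.

**Algorithm 2 (Reduction).** *Input:* $W\in\mathbb C^{(n+m)\times d}$.

1. Apply the unitary discrete Fourier transform to each of the last $m/N$ blocks of rows. Let $W_1$ be the first $n$ rows and $W_2$ the last $m$ rows of the result.
2. Run Algorithm 1 on $\mathrm{col}(W_2)$ to obtain $\Sigma$. Find an $m\times(D+1-d)$ matrix $R$ with $RR^*=\Sigma-LW_2W_2^*$. Draw an $n\times(D+1-d)$ Gaussian matrix $G'$ and set
$$V'=\mathrm{col}\begin{bmatrix}W_1&G'\\ \sqrt L\,W_2&R\end{bmatrix}.$$
3. Draw $B$ uniformly among the $M\times(n+m)$ matrices with orthonormal rows and kernel $V'$. Let $T$ be the Cholesky factor of an independent sample from $\mathcal W(M,n+m-1)$. Write $H=TB=[H_1,H_2]$, where $H_2$ has $m$ columns.
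4. Draw $u\sim\mathcal{CN}(0,I_m)$ and set $\Delta=\sqrt{n/L}\,\mathrm{diag}(u)$. Using only $H_2$ and $u$, find $Q\in\mathbb C^{m\times M}$ with $QQ^*=I$ and $QH_2=-\Delta$, as in (9) below.
5. Output $A=QH_1$ and $y=|u|$.

If a step cannot be carried out, the output is arbitrary. All steps reduce to Gaussian sampling, matrix inversion, Gram–Schmidt orthogonalization and Cholesky factorization, so they take polynomial time.

### C. Main Results

The reduction works for each fixed planted vector, and it needs no structure in the first $n$ coordinates.

**Theorem 1 (Exact reduction).** *Let $m\ge4$, let $N$ divide $m$, and let $n\ge Cm\log^2m$. Fix $v\in\mathbb C^{n+m}$ with the following two properties.*

- *Its first $n$ entries form a vector $\xi$ with $\|\xi\|^2=n$.*
- *Its last $m$ entries form $m/N$ blocks, each with exactly one nonzero entry, of modulus $\sqrt N$.*

*Put $x=\xi/\sqrt n$. If $W$ is given by (2) with $d=\lfloor m/2\rfloor$, then the output of Algorithm 2 satisfies*

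$$d_{\rm TV}\big((A,y),\ (A^\circ,|A^\circ x|)\big)\le C\left(\frac{m\log^2m}{n}+\frac1m\right),\tag{5}$$

*where $A^\circ$ is an $m\times n$ Gaussian matrix.*

A *random flat signal* has a uniformly random support of size $k$, and its nonzero entries have modulus $1/\sqrt k$ and independent uniform phases.

**Theorem 2 (Quadratic barrier without noise).** *Assume Conjecture 1. Fix $\epsilon>0$, and let $k\to\infty$ with*

$$k\le m\le k^{2-\epsilon},\qquad Cm\log^2m\le n\le k^{O(1)}.$$

*No polynomial-time algorithm, given $(A,|Ax|)$, finds the support of a random flat signal $x$ with probability at least $1/2$. In particular, none recovers $x$ up to phase with that probability.*

Next we consider reductions from discrete problems. Take a randomized algorithm with an input from a countable set and a seed $\omega\sim\mathcal N(0,I)$ of finite dimension. Call it *smooth* if, for each input, its output is real analytic in $\omega$ on an open set of full measure, and the Jacobian can be computed with polynomial overhead.

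Programs built from the operations in Section II-A are smooth. Each computation path is specified by the signs of analytic functions. Those that are not locally zero vanish only on null sets, and the Jacobian follows from the chain rule.

**Theorem 3 (Discrete reductions solve their own output).** *Let $m\ge4k$, and let $\mathcal R$ be a smooth algorithm with output $(A,y)\in\mathbb C^{m\times n}\times\mathbb R^m_{\ge0}$. There is an algorithm $\mathcal B$, using the same input and seed and with polynomial overhead, that has the following property.*

*Suppose that, for some input distribution, the output of $\mathcal R$ is within total variation $\eta$ of $(A^\circ,|A^\circ x|)$. Here $x$ has any distribution on nonzero $k$-sparse vectors and is independent of the Gaussian matrix $A^\circ$. Then, with probability at least $1-\eta$, the instance $(A,y)$ has a unique $k$-sparse solution up to phase, and $\mathcal B$ outputs it.*

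In such a reduction, the call to a phase retrieval solver can be replaced by $\mathcal B$. The reduction then becomes an efficient algorithm for the problem that was assumed to be hard.

Finally, let $\mathbb P$ be the law of the input of $\mathrm{PSV}(K,N,d)$, and let $\mathbb Q$ be the law of a $p\times d$ Gaussian matrix.

**Theorem 4 (Low-degree evidence).** *Let $d\le p$ and $\gamma\ge1$. Every real polynomial $f$ of degree at most $\gamma/50$ in the real and imaginary parts of $W$ satisfies*

$$(\mathbb E_{\mathbb P}f)^2\le(1+C\gamma^{-2})\,\mathbb E_{\mathbb Q}f^2 .$$

## III. Analysis

### A. Proof of Theorem 1

The proof rests on three propositions, with parameters as in (4) and Theorem 1. The first says that Algorithm 1 produces a spiked Wishart matrix for the hidden vector $z$, although it sees only a subspace containing $z$.

**Proposition 1 (Gram sampler).** *Let $\|z\|^2=m$, and let $U$ be a uniformly random $d$-dimensional subspace of $\mathbb C^m$ containing $z$. For $S\sim\mathcal W(m,D)$, the output of Algorithm 1 satisfies*

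$$d_{\rm TV}(\Sigma,\ S+Lzz^*)\le\frac{CL^2m}{D}+2e^{-m}.\tag{6}$$

*Moreover, $\Sigma\succeq(D/4)I$ with probability at least $1-2e^{-m}$.*

Its proof is in Appendix B. After Step 1 of Algorithm 2, unitary invariance of the Gaussian law gives

$$W_1=[\xi,G_1]O,\qquad W_2=[z,G_2]O,\qquad |z_i|=1\ \text{ for all } i,\tag{7}$$

where $G_1$ and $G_2$ are Gaussian and $G_1,G_2,O$ are independent. Write $v'=(\xi,\sqrt Lz)$.

**Proposition 2 (Amplification).** *The law of $V'$ is within total variation $CL^2m/D+Ce^{-m}$ of that of a uniformly random $(D+1)$-dimensional subspace containing $v'$.*

*Proof.* The space $\mathrm{col}(W_2)$ is uniform among the $d$-dimensional subspaces containing $z$, so Proposition 1 applies.

By Lemma 1 in Appendix A, $\|W_2\|^2\le Cm$ with probability at least $1-2e^{-m}$. Since $D\ge CL^2m$, the matrix $\Sigma-LW_2W_2^*$ is positive definite with probability at least $1-4e^{-m}$. On this event we take for $R$ its Cholesky factor, padded with zero columns. This is possible because $D+1-d\ge m$.

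Undoing the rotation $O$ does not change a column space. Hence $V'$ is spanned by $v'$ and the $D$ columns of

$$\begin{bmatrix}\Gamma_1\\ \Gamma_2\end{bmatrix},\qquad \Gamma_1=[G_1,G'],\qquad \Gamma_2=[\sqrt L\,G_2,R].$$The matrix $\Gamma_1$ is Gaussian. It is independent of $\Gamma_2$, since $R$ depends only on $W_2$ and fresh randomness. Also $W_2W_2^*=zz^*+G_2G_2^*$, so

$$\Gamma_2\Gamma_2^*=LG_2G_2^*+\Sigma-LW_2W_2^*=\Sigma-Lzz^*.\tag{8}$$

By (6), the law of this matrix is within $CL^2m/D+Ce^{-m}$ of $\mathcal W(m,D)$.

Now multiply $\Gamma_1$ and $\Gamma_2$ on the right by the same independent Haar unitary matrix $O'$. This leaves $V'$ unchanged. The matrix $\Gamma_1O'$ is still Gaussian and is independent of $\Gamma_2O'$. The law of $\Gamma_2O'$ is determined by the law of (8), and it is Gaussian when (8) is Wishart (Lemma 2(c)).

Thus, up to the stated error, $V'$ is spanned by $v'$ and $D$ independent Gaussian vectors. ∎

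**Proposition 3 (Programming).** *Suppose that $V'$ is exactly uniform among the $(D+1)$-dimensional subspaces containing $v'$. Then the output of Steps 3–5 of Algorithm 2 is within total variation $C/m$ of $(A^\circ,|A^\circ x|)$.*

*Proof.* The rows of $B$ form a uniformly random orthonormal system subject to $Bv'=0$. By Lemma 2(c), $H$ has the law of $Y(I-\hat v\hat v^*)$, where $Y$ is Gaussian and $\hat v=v'/\|v'\|$. We use two consequences.

First, $Hv'=0$, so

$$H_1x=-\sqrt{L/n}\;H_2z .$$

Second, $H_1(I-xx^*)$ is the restriction of $Y$ to $x^\perp\oplus0$. The matrix $H_2$ depends only on the restriction of $Y$ to the orthogonal subspace $\mathbb Cx\oplus\mathbb C^m$. So $H_1(I-xx^*)$ is a Gaussian matrix on $x^\perp$, independent of $(H_2,u)$.

The rows of $H_2$ are independent Gaussian vectors whose covariance has least eigenvalue $n/(n+Lm)\ge1/2$. Since $M\ge n/2\ge Cm$, Lemma 1 gives

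$$H_2^*H_2\succeq (M/8)I\succeq(n/16)I$$

with probability at least $1-2e^{-m}$. Also, $\max_i|u_i|^2<2\log m$ with probability at least $1-1/m$, and then $\|\Delta\|^2<n/16$. On the intersection of these two events, we can factor

$$I-\Delta(H_2^*H_2)^{-1}\Delta^*=FF^*$$

with $F\in\mathbb C^{m\times m}$. As $M\ge2m$, we can choose $E\in\mathbb C^{m\times M}$ with $EE^*=I$ and $EH_2=0$. Set

$$Q=-\Delta(H_2^*H_2)^{-1}H_2^*+FE.\tag{9}$$

Then $QH_2=-\Delta$. The cross terms in $QQ^*$ vanish, so $QQ^*=I$. Consequently,

$$Ax=QH_1x=\sqrt{L/n}\;\Delta z=u\circ z.\tag{10}$$

Outside the two events, let $Q$ be any fixed matrix with orthonormal rows. In all cases define

$$A^\circ=(u\circ z)\,x^*+QH_1(I-xx^*).$$

Given $(H_2,u)$, the second term is a Gaussian matrix on $x^\perp$, because $Q$ is then fixed and $QQ^*=I$. It is therefore independent of $u$. Since $|z_i|=1$, the vector $u\circ z$ is standard Gaussian.

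It follows that $A^\circ$ is a Gaussian matrix and that $|A^\circ x|=|u|$ exactly. By (10), $A=A^\circ$ except with probability $C/m$. ∎

**Proof of Theorem 1.** Steps 3–5 use only $V'$ and fresh randomness, so they cannot increase total variation distance. Adding the errors in Propositions 2 and 3 and substituting (4) gives (5). ∎

### B. Proof of Theorem 2

We may assume $\epsilon<1$. Suppose that a polynomial-time algorithm finds the support with probability at least $1/2$ along an infinite sequence of parameters. For a large constant $C_1$, set

$$N=\Big\lceil\frac{C_1m\log^2m}{k}\Big\rceil,\qquad m'=N\Big\lceil\frac mN\Big\rceil,\qquad n_0=kN.$$

For large $k$ we have $2\le N\le m$, and hence $m\le m'\le2m$. If the constant in Theorem 2 is at least $2C_1$, then $n_0\le n$.

Take an instance of $\mathrm{PSV}(K,N,d)$ with $K=k+m'/N$ and $d=\lfloor m'/2\rfloor$. Its ambient dimension is $p=n_0+m'=\Theta(m\log^2m)$, so $d\le p/4$ for large $k$. Since $k\ge m^{1/(2-\epsilon)}\ge m^{1/2+\epsilon/4}$, we also have

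$$\gamma=\frac{Kd}{p^{3/2}}\ge\frac{c\,k}{\sqrt m\,\log^3m}\ge p^{\epsilon/8}.\tag{11}$$

Conjecture 1 therefore applies to this instance.

Run Algorithm 2 with $(n_0,m')$ in place of $(n,m)$. For $C_1$ and $k$ large enough, the error in (5) is at most $1/10$ for every $v$. Keep the first $m$ samples, append $n-n_0$ fresh Gaussian columns, and permute all columns uniformly at random.

The signal is extended by zeros and permuted in the same way. It then has a uniformly random support and independent uniform phases. So the resulting instance is within total variation $1/10$ of the one in Theorem 2. With probability at least $2/5$, the assumed algorithm gives us the support of $\xi$.

Consider the $n_0-k$ rows of $W_1$ outside this support. They form a matrix $[0,\tilde G]O$ with $\tilde G$ Gaussian. Since $n_0-k\ge n_0/2\ge d$, its kernel is almost surely the line spanned by $O^*(1,0,\dots,0)^\top$. Applying $W$ to a nonzero kernel vector gives a nonzero multiple of $v$.

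The total running time is polynomial in $p$, because $n\le k^{O(1)}$. This contradicts Conjecture 1. ∎

### C. Proof of Theorem 3

Work with the intensities $b=y\circ y$, and regard $(A,b)$ as a point of $\mathbb R^{s}$, where $s=2mn+m$. For $x\ne0$, the noiseless instances with signal $x$ form the manifold

$$\mathcal L_x=\{(A,|Ax|^2):A\in\mathbb C^{m\times n}\}.$$

Let $\mathbb P_x$ be the law on $\mathcal L_x$ induced by a Gaussian $A$.

*The algorithm.* The algorithm $\mathcal B$ computes the Jacobian $J$ of $(A,b)$ with respect to the seed. If $J$ is onto, it stops. Otherwise it finds a nonzero vector $(\Lambda,\lambda)\in\mathbb C^{m\times n}\times\mathbb R^m$ orthogonal to the range of $J$. It takes the conjugate transpose of a nonzero row of $\Lambda$ and rescales it to fit $\|y\|$. It outputs this vector if the vector is a $k$-sparse solution. In all other cases it fails.

*When it succeeds.* Suppose that $(A,b)\in\mathcal L_x$ for a $k$-sparse $x$ and that $w=Ax$ has no zero entry. Suppose also that $J$ is not onto and that its range contains the tangent space of $\mathcal L_x$. Then, for every $E\in\mathbb C^{m\times n}$,

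$$\mathrm{Re}\,\mathrm{Tr}(\Lambda^*E)+2\sum_i\lambda_i\,\mathrm{Re}\big(\overline{w_i}\,(Ex)_i\big)=0 .$$

This forces

$$\Lambda=-2(\lambda\circ w)\,x^*.\tag{12}$$

In particular $\lambda\ne0$, and so $\Lambda\ne0$. Every nonzero row of $\Lambda$ is a multiple of $x^*$, so $\mathcal B$ succeeds.

*The exceptional set.* An analytic map has locally constant rank outside a null set. By the constant rank theorem, we can cover almost all seeds, for all inputs, by countably many open sets $\mathcal U_j$ with the following property. The image of $\mathcal U_j$ is an embedded manifold $\mathcal N_j\subset\mathbb R^s$ whose tangent space is the range of $J$.

Let $\mathcal Z$ consist of three kinds of pairs $(A,b)$:

1. pairs with no $k$-sparse solution;
2. pairs for which $A$ fails to determine all $k$-sparse vectors up to phase;
3. outputs at seeds in some $\mathcal U_j$ with $\dim\mathcal N_j<s$ at which $\mathcal B$ fails.

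This set is a countable union of Borel sets and continuous images of Borel sets, so it is universally measurable.

We claim that $\mathbb P_x(\mathcal Z)=0$ for every nonzero $k$-sparse $x$. The first kind does not meet $\mathcal L_x$. The second is null by [3, Theorem 2.2], which states that $m\ge4k-2$ generic complex measurements determine all $k$-sparse vectors.

For the third kind, consider a point of $\mathcal L_x\cap\mathcal N_j$ at which the tangent space of $\mathcal L_x$ is not contained in that of $\mathcal N_j$. Some local defining function of $\mathcal N_j$ has nonzero derivative along $\mathcal L_x$ there. Such points therefore lie in countably many hypersurfaces of $\mathcal L_x$ and form a null set. At all other points of $\mathcal L_x\cap\mathcal N_j$ where $Ax$ has no zero entry, $\mathcal B$ succeeds by (12). This proves the claim.

By Fubini's theorem, $\mathcal Z$ is null under the noiseless law for any distribution of $x$. Hence the output of $\mathcal R$ lies in $\mathcal Z$ with probability at most $\eta$.

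It remains to treat the sets with $\dim\mathcal N_j=s$. The pairs with a $k$-sparse solution form a Lebesgue-null subset of $\mathbb R^s$, since $2k<m$. The preimage of a null set under a submersion is null. So, on these $\mathcal U_j$, the output is almost surely of the first kind.

Thus, almost surely, whenever the output lies outside $\mathcal Z$, the solution is unique and $\mathcal B$ finds it. ∎

Theorem 4 is proved in Appendix C.

## IV. Discussion

### A. Sampling Complexity

For flat signals, $O(k^2\log n)$ samples suffice by the methods of [1], [5]–[7], and $O(n)$ samples suffice by [2]. Theorem 2 matches the smaller of these bounds up to an arbitrarily small power, when $n$ is polynomial in $k$. The hard signals satisfy the condition $|x_{\min}|=\Omega(\|x\|/\sqrt k)$ used in [1] and [7], so that condition does not help.

The factor $k^\epsilon$ comes only from the form of Conjecture 1. Suppose that the planted problem is hard as soon as $\gamma$ exceeds a fixed power of $\log p$. Then (11) gives a lower bound of $\min\{n,k^2\}$ divided by a power of $\log k$.

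### B. The Hypothesis

Theorem 2 is conditional. Conjecture 1 differs from the usual planted sparse vector conjecture in two respects: the support is partite, and the nonzero entries are complex with constant modulus. We do not derive it from the real model with independent entries.

The reduction uses these two features only in the last $m/N$ blocks, which form an $O(1/\log^2m)$ fraction of the coordinates in Section III-B. By Theorem 1, any other law for $\xi$ with the prescribed norm transfers to phase retrieval in the same way.

The continuous phases matter. For real entries $\pm\sqrt N$, lattice reduction applies [15], [16], just as it does to phase retrieval of such signals [13]. Those algorithms rely on the entries lying in a known discrete set, and we know of no analogue for random phases.

Theorem 4 shows that the threshold (3) is consistent with low-degree tests. Like all low-degree bounds, it does not exclude algebraic algorithms. Theorem 1 shows that any such algorithm for (1) would also solve the planted problem.

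### C. Why the Starting Problem Is Continuous

Theorem 3 is a meta-reduction, in the spirit of Boneh and Venkatesan [23]. Noiseless instances lie on a lower-dimensional set whose normal directions reveal the signal. A reduction that generates this set from its own seed therefore knows the signal. Noise makes the set full-dimensional, which is why reductions such as [10] are possible.

Algorithm 2 is not covered by Theorem 3, because part of the continuous randomness of its output comes from $W$. Theorem 3 concerns reductions with one call to the solver in real arithmetic. It does not address reductions tailored to a fixed finite precision.

## V. Conclusion

We have reduced the partite complex planted sparse vector problem to sparse phase retrieval with exact Gaussian samples. Under the corresponding hardness conjecture, efficient recovery of flat signals requires $\min\{n,k^2\}^{1-o(1)}$ samples even without noise. We have also shown that a smooth reduction from a hard discrete problem cannot give this conclusion.

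Two questions remain open.

- Can the partite support or the constant modulus be removed from Conjecture 1?
- Is there a similar result for real Gaussian measurements? In the real case the signal would need continuous amplitudes, since flat real signals are discrete.

## Appendix

### A. Basic Tools and Lemmas

**Lemma 1** ([24, Theorem 4.6.1], whose proof also covers complex matrices). *Let $Y$ be an $a\times b$ Gaussian matrix with $a\ge b$. With probability at least $1-2e^{-b}$, all singular values of $Y$ lie in $[\sqrt a-C\sqrt b,\ \sqrt a+C\sqrt b]$.*

**Lemma 2** (standard; see [25]). *Let $a\le b$ and $S\sim\mathcal W(a,b)$.*

*(a) $S$ has density proportional to $\det(S)^{b-a}e^{-\mathrm{Tr}\,S}$ on positive definite matrices.*

*(b) For a fixed unit vector $e$, the variable $1/(e^*S^{-1}e)$ has the Gamma law with shape $b-a+1$ and scale $1$.*

*(c) Let $T$ be the Cholesky factor of $S$, and let $B$ be an independent uniform $a\times b$ matrix with orthonormal rows. Then $TB$ is Gaussian. Consequently, if $Y$ is $a\times b$ with $YY^*\sim\mathcal W(a,b)$ and $O$ is an independent Haar unitary matrix, then $YO$ is Gaussian.*

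**Lemma 3** (logarithmic Sobolev inequality [26, Section 5.7]). *Let $\sigma$ be the uniform law on the unit sphere of $\mathbb C^d$. Let $\mu$ have density proportional to $e^{h}$ with respect to $\sigma$, with $h$ smooth. Then*

$$\mathrm{KL}(\mu\,\|\,\sigma)\le\frac{1}{2(2d-1)}\,\mathbb E_\mu\|\nabla h\|^2 .$$

**Lemma 4.** *Let $\Phi\succ0$ be $m\times m$, and let $e$ have density $\nu$ with respect to the uniform law on $\mathbb S(\mathbb C^m)$. Let $g_1,\dots,g_{d-1}\sim\mathcal{CN}(0,\Phi^{-1})$ be independent of each other and of $e$, and let $U_0=\mathrm{span}(e,g_1,\dots,g_{d-1})$. Given $U_0$, the density of $e$ with respect to the uniform law on $\mathbb S(U_0)$ is proportional to*

$$\nu(e)\,(e^*\Phi e)^{m-d}.$$

*Proof.* Consider a centered Gaussian vector with inverse covariance $\Phi$ in a complex space of dimension $r$. Integrating over the radius shows that its direction has density proportional to $(e^*\Phi e)^{-r}$.

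First take $e=g_0/\|g_0\|$ with $g_0\sim\mathcal{CN}(0,\Phi^{-1})$. Its density $\nu_0$ is proportional to $(e^*\Phi e)^{-m}$. The vectors $\Phi^{1/2}g_j$ are independent and standard. Given their span, the direction of $\Phi^{1/2}g_0$ is therefore uniform in that span.

Hence, given $U_0$, the vector $e$ is the direction of a Gaussian vector in $U_0$ whose inverse covariance is the restriction of $\Phi$. Its conditional density is proportional to $(e^*\Phi e)^{-d}$.

For general $\nu$, Bayes' rule multiplies this conditional density by $\nu/\nu_0$. ∎

### B. Proof of Proposition 1

*Step 1: a comparison inside $U_0$.* Put $\hat z=z/\sqrt m$ and $e'=P^*\hat z\in U_0$. Condition on $(\Sigma_0,U_0)$, which is independent of $U$.

The law of $P$ is invariant under right multiplication by unitary matrices preserving $U_0$. So $e'$ is uniform on $\mathbb S(U_0)$.

The law of $U$ is invariant under the stabilizer of $\hat z$. Hence the law of $P$ is invariant under left multiplication by that stabilizer. Given $e'$, the matrix $P$ is therefore uniform among the unitary matrices sending $e'$ to $\hat z$.

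Thus $\Sigma$ is obtained from $(\Sigma_0,e')$ by the following random operation: conjugate the matrix by a uniform unitary matrix that sends the vector to $\hat z$. The same operation applied to $(\Sigma_0,e)$ gives exactly the law of $S+Lzz^*$, because $S_0$ is unitarily invariant and independent of $e$.

Let $\mu$ be the conditional law of $e$ given $(\Sigma_0,U_0)$, and let $\sigma$ be the uniform law on $\mathbb S(U_0)$. We conclude that

$$d_{\rm TV}(\Sigma,\ S+Lzz^*)\le\mathbb E\,d_{\rm TV}(\mu,\sigma).\tag{13}$$

*Step 2: the conditional law.* Let $\delta=C_2\sqrt{m/D}$ for a suitable absolute constant $C_2$, and define the event

$$\mathcal G=\{\|\Theta-I\|\le\delta\},$$

which depends only on $\Sigma_0$. We have $Lm/D\le\sqrt{m/D}$ and $\tau/D=1+(L-1)m/D$. Lemma 1 then gives $\Pr(\mathcal G)\ge1-2e^{-m}$.

Since $D\ge CL^2m$ and $1\le\beta\le2L$, we may assume $\beta\delta\le1/2$. On $\mathcal G$, the matrix $\Phi$ is positive definite and $\Sigma_0\succeq(D/4)I$. The second assertion of the proposition follows, as $\Sigma$ and $\Sigma_0$ have the same eigenvalues.

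Write

$$q=e^*\Theta e,\qquad \alpha=\frac{Lm}{D-m}\le\beta .$$

On $\mathcal G$, every unit vector $e$ satisfies $|q-1|\le\delta$. By Lemma 2(a) and the matrix determinant lemma, the density of $e$ given $\Sigma_0$ is proportional to

$$\big(1-Lm\,e^*\Sigma_0^{-1}e\big)^{D-m}\ \propto\ \big(1-\alpha(q-1)\big)^{D-m}.$$

Also $e^*\Phi e=1+\beta(q-1)$. By Lemma 4, on $\mathcal G$ the density of $\mu$ with respect to $\sigma$ is proportional to $\exp h(q)$, where

$$h(q)=(D-m)\log\big(1-\alpha(q-1)\big)+(m-d)\log\big(1+\beta(q-1)\big).$$

The choice of $\beta$ cancels the linear term, since $(D-m)\alpha=(m-d)\beta=Lm$. Therefore

$$|h'(q)|=\frac{Lm(\alpha+\beta)\,|q-1|}{\big(1+\beta(q-1)\big)\big(1-\alpha(q-1)\big)}\le16L^2m\,|q-1|.\tag{14}$$

*Step 3: the distance.* On $\mathcal G$, the spherical gradient of $q=1+e^*(\Theta-I)e$ has norm at most $2\delta$. Apply Lemma 3 with (14), and average over $(\Sigma_0,U_0)$:

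$$\mathbb E\big[\mathbf 1_{\mathcal G}\,\mathrm{KL}(\mu\,\|\,\sigma)\big]\le\frac{CL^4m^2\delta^2}{d}\;\mathbb E\big[\mathbf 1_{\mathcal G}(q-1)^2\big].\tag{15}$$

The expectation on the right is under the original law of $(\Sigma_0,e)$, which we can compute exactly. By the Sherman–Morrison formula,

$$\frac\tau q=Lm+t,\qquad t=\frac1{e^*S_0^{-1}e}.$$

By Lemma 2(b), $t$ has the Gamma law with shape $D-m+1$. Thus

$$q-1=\frac{q\,(D-m-t)}{\tau},\qquad \mathbb E(D-m-t)^2=D-m+2 .$$

Since $q\le3/2$ on $\mathcal G$, the last expectation in (15) is at most $C/D$. As $d\ge m/3$, the right side of (15) is at most $CL^4m^2/D^2$.

Pinsker's and Jensen's inequalities now give

$$\mathbb E\,d_{\rm TV}(\mu,\sigma)\le\frac{CL^2m}{D}+2e^{-m}.$$

Together with (13), this proves (6). ∎

### C. Proof of Theorem 4

We follow the method of [21]. Under $\mathbb P$, there is a uniform unit vector $a\in\mathbb C^d$, independent of $v$, such that $Wa=v$ and $W$ is Gaussian on $a^\perp$.

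Let $\ell_i$ be the Laguerre polynomials, normalized by $\ell_i(0)=1$. They are orthonormal for the law of $|g|^2$ with $g\sim\mathcal{CN}(0,1)$. For $\kappa\in\mathbb N^p$, put

$$\ell_\kappa(w)=\prod_l\ell_{\kappa_l}(|w_l|^2),\qquad \mu_\kappa=\mathbb E\,\ell_\kappa(v).$$

The law of $v$ is invariant under separate phase rotations of its coordinates. Hence, with $J=\lfloor\gamma/100\rfloor$, every $f$ in the theorem satisfies

$$\mathbb E_{\mathbb P}f=\mathbb E_{\mathbb Q}\Big[f\cdot\mathbb E_a\sum_{|\kappa|\le J}\mu_\kappa\,\ell_\kappa(Wa)\Big].$$

Mehler's formula gives

$$\mathbb E_{\mathbb Q}\big[\ell_\kappa(Wa)\,\ell_{\kappa'}(Wa')\big]=\mathbf 1_{\kappa=\kappa'}\,|a^*a'|^{2|\kappa|}.$$

For independent uniform unit vectors, $\mathbb E|a^*a'|^{2j}\le j!/d^j$. By the Cauchy–Schwarz inequality,

$$\frac{(\mathbb E_{\mathbb P}f)^2}{\mathbb E_{\mathbb Q}f^2}\le1+\sum_{j=1}^J\frac{j!}{d^j}\,s_j,\qquad s_j=\sum_{|\kappa|=j}\mu_\kappa^2 .\tag{16}$$

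The coefficients $\mu_\kappa$ factor over the blocks. For a single block, the coefficient is $N^{-1}\sum_{l=1}^N\ell_{\kappa_l}(N)$. It vanishes when $|\kappa|=1$.

Suppose that $|\kappa|=j\ge2$ and that $\kappa$ has $r$ nonzero entries. Each entry is at most $j-r+1$, and $|\ell_i(N)|\le(2N)^i$. So the coefficient has modulus at most $3j(2N)^{j-r}$. There are at most $N^r\binom{j-1}{r-1}$ such indices. The sum of squared coefficients of degree $j$ in one block is therefore at most

$$9j^2\,5^{j-1}N^{2j-1}\le\frac{(25N^2)^j}{N}.$$

A nonzero term of $s_j$ involves at most $j/2$ blocks, so $s_1=0$. Also $\gamma\ge1$ and $d\le p$ imply $K\ge N$. Summing over the number $r$ of blocks involved, we obtain

$$s_j\le(25N^2)^j\sum_{1\le r\le j/2}\binom{j-1}{r-1}\Big(\frac KN\Big)^r\le\big(50N^{3/2}K^{1/2}\big)^j .$$

Since $N^{3/2}K^{1/2}/d=1/\gamma$, the sum in (16) is at most

$$\sum_{j=2}^J\Big(\frac{50j}{\gamma}\Big)^j\le\sum_{j\ge2}\Big(\frac{50j}{\gamma}\Big)^2\,2^{2-j}\le\frac C{\gamma^2}.\qquad ∎$$

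## References

[1] M. Xu, D. Dong and J. Wang, "Subspace phase retrieval," arXiv:2206.02480.

[2] E. J. Candès and X. Li, "Solving quadratic equations via PhaseLift when there are about as many equations as unknowns," *Found. Comput. Math.*, 2014.

[3] Y. Wang and Z. Xu, "Phase retrieval for sparse signals," *Appl. Comput. Harmon. Anal.*, 2014; arXiv:1310.0873.

[4] Y. C. Eldar and S. Mendelson, "Phase retrieval: Stability and recovery guarantees," *Appl. Comput. Harmon. Anal.*, 2014.

[5] X. Li and V. Voroninski, "Sparse signal recovery from quadratic measurements via convex programming," *SIAM J. Math. Anal.*, 2013.

[6] T. T. Cai, X. Li and Z. Ma, "Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow," *Ann. Statist.*, 2016.

[7] G. Wang, L. Zhang, G. B. Giannakis, M. Akçakaya and J. Chen, "Sparse phase retrieval via truncated amplitude flow," *IEEE Trans. Signal Process.*, 2018.

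[8] M. Xu, Y. Zhang and J. Wang, "Achieving optimal sample complexity for a broader class of signals in sparse phase retrieval," arXiv:2503.01335.

[9] M. Xu and Y. C. Eldar, "Deflection-optimal spectral design for diagonal screening in sparse phase retrieval initialization," arXiv:2606.21504.

[10] M. Brennan and G. Bresler, "Reducibility and statistical-computational gaps from secret leakage," *Proc. COLT*, 2020.

[11] G. Arpino and R. Venkataramanan, "Statistical-computational tradeoffs in mixed sparse linear regression," *Proc. COLT*, 2023; arXiv:2303.02118.

[12] S. Chen, B. Wu, M. Lu, Z. Yang and T. Wang, "Can neural networks achieve optimal computational-statistical tradeoff? An analysis on single-index model," arXiv:2606.15219.

[13] D. Gamarnik, E. C. Kızıldağ and I. Zadik, "Inference in high-dimensional linear regression via lattice basis reduction and integer relation detection," *IEEE Trans. Inf. Theory*, 2021.

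[14] M. J. Song, I. Zadik and J. Bruna, "On the cryptographic hardness of learning single periodic neurons," *Proc. NeurIPS*, 2021.

[15] I. Zadik, M. J. Song, A. S. Wein and J. Bruna, "Lattice-based methods surpass sum-of-squares in clustering," *Proc. COLT*, 2022; arXiv:2112.03898.

[16] I. Diakonikolas and D. M. Kane, "Non-Gaussian component analysis via lattice basis reduction," *Proc. COLT*, 2022.

[17] D. A. Spielman, H. Wang and J. Wright, "Exact recovery of sparsely-used dictionaries," *Proc. COLT*, 2012.

[18] L. Demanet and P. Hand, "Scaling law for recovering the sparsest element in a subspace," *Inf. Inference*, 2014.

[19] B. Barak, J. A. Kelner and D. Steurer, "Rounding sum-of-squares relaxations," *Proc. STOC*, 2014.

[20] S. B. Hopkins, T. Schramm, J. Shi and D. Steurer, "Fast spectral algorithms from sum-of-squares proofs: Tensor decomposition and planted sparse vectors," *Proc. STOC*, 2016.

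[21] C. Mao and A. S. Wein, "Optimal spectral recovery of a planted vector in a subspace," arXiv:2105.15081.

[22] J. Ding and Y. Hua, "SQ lower bounds for random sparse planted vector problem," arXiv:2301.11124.

[23] D. Boneh and R. Venkatesan, "Breaking RSA may not be equivalent to factoring," *Proc. EUROCRYPT*, 1998.

[24] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[25] N. R. Goodman, "Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction)," *Ann. Math. Statist.*, 1963.

[26] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
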